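\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\inv{^{-1}}
\newcommand\uo{{\underline{o}}}
\newcommand\fg{{\mathfrak g}}
\newcommand\Ho{\operatorname{H}}
\newcommand\Cone{\operatorname{Cone}}
\newcommand\Span{\operatorname{Span}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\begin{document}

\title{A short proof of multiplicity one for the Belkale-Kumar product in $G/B$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Francone and Ressayre proved that every nonzero structure coefficient of the
Belkale-Kumar product on the cohomology of a complete flag variety equals $1$.
We give a short proof of their theorem, valid in all types at once and using
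only classical facts on root systems and Schubert varieties.
Its main step is a direct argument showing that, when three inversion sets
partition the positive roots, one of them lies in a hyperplane.
\end{abstract}

\section{Introduction}

Let $T\subset B$ be a maximal torus and a Borel subgroup of a complex
semisimple group $G$. Write $W$ for the Weyl group, $\Phi=\Phi^+\sqcup\Phi^-$
for the root system, $\Delta$ for the simple roots and $V$ for their real span.
An element $w\in W$ determines an inversion set
$\Phi(w)=\Phi^+\cap w\inv\Phi^-$ and a Schubert variety
$X_w=\overline{Bw\uo}\subset G/B$, where $\uo=B/B$.
Expanding cup products in the Schubert basis of $\Ho^*(G/B,\ZZ)$ defines
integers $c_{uv}^w$:
$$
[X_u]\cdot[X_v]=\sum_{w\in W}c_{uv}^w[X_w].
$$
The Belkale-Kumar product $[X_u]\odot_0[X_v]$ retains from this sum only the
terms for which
\begin{equation}
\label{eq:hyp}
\Phi(u)\cap\Phi(v)=\Phi(w)\quad\mbox{and}\quad\Phi(u)\cup\Phi(v)=\Phi^+
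\end{equation}
(see \cite[Corollary~44]{BK}). The purpose of this note is to give a simple
proof of the main theorem of \cite{FR}.

\begin{theo}[Francone-Ressayre]
\label{th:main}
If $u,v,w\in W$ satisfy \eqref{eq:hyp}, then
$$
c_{uv}^w=1.
$$
\end{theo}

The statement goes back to a conjecture of Belkale and Kumar.
Richmond \cite{Rich} obtained it in type A, by a method that also covers
type C. Ressayre \cite{Res} treated type B, and Dimitrov and Roth \cite{DR}
treated all the classical types and $G_2$.
For the general case, Francone and Ressayre show that a map from an incidence
variety to $(G/B)^3$ is birational. They locate its ramification divisor and
prove that each component is contracted, through a block decomposition of the
differential and a determinant expansion. The combinatorial input to that
argument is drawn from the structure theory of inversion sets in quotient root
systems, due to Dimitrov, Gigliotti, Ossip, Paquette and Wehlau \cite{DGOPW}.

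\medskip

The proof given here needs neither the study of ramification nor quotient root
systems, and it invokes no result of \cite{FR}, \cite{DR} or \cite{DGOPW}.
We show that three explicit translates of Schubert varieties meet in one point.
This comes down to the following property of root systems.

\begin{theo}
\label{th:combi}
Assume that $\Phi$ is nonempty and that
$\Phi^+=\Phi_1\sqcup\Phi_2\sqcup\Phi_3$, where the $\Phi_i$ are (possibly
empty) inversion sets. Then at least one of the $\Phi_i$ does not span $V$.
\end{theo}

As a statement, Theorem~\ref{th:combi} is known: it follows from the main
theorem of \cite{DGOPW}, and it is obtained in that way in
\cite[Section~6.6]{FR}. In type A it is also a case of Gallai's theorem
\cite{Gal} on edge colourings of complete graphs without three-coloured
triangles.
The reduction to torus fixed points and weights in Section~\ref{sec:strategy}
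is taken from \cite[Section~2.2]{DR}, where it is credited to Belkale and Kumar
and applied in types A, B and C. Induction through Levi subsystems appears in
\cite{Rich} and \cite{DR}.
The contributions of this note are the direct proof of
Theorem~\ref{th:combi} in Section~\ref{sec:combi}, and the argument on cones in
Section~\ref{sec:cones}, which makes the fixed point method work in every type.

\section{Overview of the proof of Theorem~\ref{th:main}}
\label{sec:overview}

There are three steps.

\begin{enumerate}
\item[A.] After translation, the three Schubert varieties that compute
$c_{uv}^w$ meet transversally at $\uo$. A second intersection point would give
a nonzero vector common to three cones of $V$ (Section~\ref{sec:strategy}).

\item[B.] Theorem~\ref{th:combi} confines such a vector to the span of a
smaller root system. By induction, it does not exist (Section~\ref{sec:cones}).

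\item[C.] To prove Theorem~\ref{th:combi}, we number the sets so that $\Phi_1$
contains the highest root and $\Phi_2$ contains a root $\beta$ of maximal
height outside $\Phi_1$. A simple root that can be added to $\beta$ then lies
outside the span of $\Phi_3$ (Section~\ref{sec:combi}).
\end{enumerate}

\noindent\textbf{Notation.}
Let $w_0$ be the longest element of $W$, let $\rho$ be the half-sum of the
positive roots, and let $\fg_\varphi$ be the root spaces of the Lie algebra
$\fg$ of $G$. For $A\subset V$, we write $\Cone(A)$ for the set of nonnegative
linear combinations of elements of $A$; in particular
$\Cone(\emptyset)=\{0\}$. A \emph{positive system} is a set of the form
$y\Phi^+$ with $y\in W$.

\medskip

We use two classical descriptions of inversion sets. First, a subset of
$\Phi^+$ is an inversion set if and only if both it and its complement in
$\Phi^+$ are closed \cite[Proposition~5.10]{Kos}. Here a set is \emph{closed}
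if it contains every root that is a sum of two of its elements.

Second, let $y\in W$ and let $y\inv=s_1\cdots s_l$ be a reduced expression,
$s_j$ being the reflection in the simple root $\alpha_j$. Then
(see \cite[Chapter~VI, \S1.6]{Bou})
\begin{equation}
\label{eq:word}
\Phi(y)=\{\gamma_1,\dots,\gamma_l\},\qquad\mbox{where }
\gamma_j=s_1\cdots s_{j-1}\alpha_j.
\end{equation}
Since $\gamma_j-\alpha_j$ is a linear combination of
$\alpha_1,\dots,\alpha_{j-1}$, it follows that
\begin{equation}
\label{eq:span}
\Span\Phi(y)=\Span\{\alpha_1,\dots,\alpha_l\}.
\end{equation}

\section{The geometric strategy}
\label{sec:strategy}

To a partition $\Phi^+=\Phi_1\sqcup\Phi_2\sqcup\Phi_3$ into inversion sets, we
attach the sets
\begin{equation}
\label{eq:Pi}
P_i=(\Phi^+\setminus\Phi_i)\cup(-\Phi_i)\qquad(i=1,2,3).
\end{equation}
They are positive systems: if $\Phi_i=\Phi(y)$, then $P_i=y\inv\Phi^+$.

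Let $u,v,w$ satisfy \eqref{eq:hyp}, and put
$$
(w_1,w_2,w_3)=(u,v,w_0w),\qquad
\Phi_i=\Phi(w_0w_i)=\Phi^+\setminus\Phi(w_i).
$$
Condition~\eqref{eq:hyp} says exactly that these three inversion sets partition
$\Phi^+$. For this partition, $P_i=w_i\inv\Phi^-$.

\begin{prop}
\label{prop:geom}
If $\Cone(P_1)\cap\Cone(P_2)\cap\Cone(P_3)=\{0\}$, then $c_{uv}^w=1$.
\end{prop}

\begin{proof}
Consider the $T$-stable subvarieties $Z_i=w_i\inv X_{w_i}$ of $G/B$ and their
intersection $Z$. The class dual to $[X_w]$ is $[X_{w_0w}]$, so $c_{uv}^w$ is
the intersection number of $Z_1$, $Z_2$ and $Z_3$.

The point $\uo$ lies in the smooth open subset $w_i\inv Bw_i\uo$ of $Z_i$.
The weights of $T$ on the tangent space of $G/B$ at $\uo$ are the negative
roots, each occurring once, and those on the tangent space of $Z_i$ form
$-\Phi(w_i)$. Thus the normal space of $Z_i$ at $\uo$ has weights $-\Phi_i$.
As these sets partition $\Phi^-$, the tangent space of $G/B$ maps
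isomorphically onto the direct sum of the three normal spaces. Hence the $Z_i$
meet transversally at $\uo$, and $\uo$ is isolated in $Z$.

Let $x\uo$, with $x\in W$, be a $T$-fixed point of $Z$. Then $w_ix\leq w_i$ in
the Bruhat order, for $i=1,2,3$. Recall that
$$
y\leq z\quad\Longrightarrow\quad z\rho-y\rho\in\Cone(\Phi^-).
$$
Indeed, the order is generated by the relations $y<s_\beta y$ with $\beta$ and
$y\inv\beta$ positive roots, and in that case
$s_\beta y\rho-y\rho=-\langle\rho,y\inv\beta^\vee\rangle\beta$ is a negative
multiple of $\beta$. We obtain $w_i(\rho-x\rho)\in\Cone(\Phi^-)$, that is,
$\rho-x\rho\in\Cone(P_i)$, for each $i$. The hypothesis gives $x\rho=\rho$, so
$x=e$.

Therefore $Z\setminus\{\uo\}$ is a closed $T$-stable subset of $G/B$ without
fixed points. By Borel's fixed point theorem, it is empty.
So $Z_1\times Z_2\times Z_3$ meets the small diagonal of $(G/B)^3$ in a single
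point, transversally, and the intersection number is $1$.
\end{proof}

\section{An intersection of three cones}
\label{sec:cones}

From here on, only the root system matters.

\subsection{The case of two cones}

\begin{lemma}
\label{lem:two}
Let $P$ and $Q$ be positive systems, and let $E=\Span(P\cap Q)$. Then
\begin{enumerate}
\item $\Cone(P)\cap E=\Cone(P\cap E)$;
\item $\Cone(P)\cap\Cone(Q)\subset E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Acting by $W$, we may assume that $P=\Phi^+$. Write $Q=y\inv\Phi^-$, so that
$P\cap Q=\Phi(y)$. By \eqref{eq:span}, the space $E$ is spanned by the set $J$
of simple roots occurring in a reduced expression of $y\inv$. Both sides of (i)
are then equal to $\Cone(J)$.

Let $\xi\in\Cone(P)\cap\Cone(Q)$. In the basis $\Delta$, the coordinates of
$\xi$ are nonnegative and those of $y\xi$ are nonpositive. But $y$ is a product
of reflections in elements of $J$, so it does not change the coordinates
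indexed by $\Delta\setminus J$. These coordinates of $\xi$ therefore vanish,
which proves (ii).
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}

By Proposition~\ref{prop:geom}, Theorem~\ref{th:main} follows from the next
statement.

\begin{prop}
\label{prop:three}
For every partition $\Phi^+=\Phi_1\sqcup\Phi_2\sqcup\Phi_3$ into inversion
sets, the positive systems \eqref{eq:Pi} satisfy
$$
\Cone(P_1)\cap\Cone(P_2)\cap\Cone(P_3)=\{0\}.
$$
\end{prop}

\begin{proof}
We use induction on $\dim V$, the case $V=\{0\}$ being trivial. By
Theorem~\ref{th:combi}, we may number the sets so that $E=\Span\Phi_3$ is a
proper subspace of $V$. From \eqref{eq:Pi} we read
$$
P_1\cap P_2=\Phi_3\qquad\mbox{and}\qquad P_3\cap\Phi^-=-\Phi_3.
$$
So Lemma~\ref{lem:two} applies, with this same space $E$, to each of the pairs
$(P_1,P_2)$, $(P_2,P_1)$ and $(P_3,\Phi^-)$.

Let $\xi$ belong to the three cones. Part (ii) of the lemma gives $\xi\in E$,
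and part (i) then gives $\xi\in\Cone(P_i\cap E)$ for $i=1,2,3$.
The sets $\Phi_i\cap E$ partition the positive roots $\Phi^+\cap E$ of the root
system $\Phi\cap E$. They are inversion sets there, being closed with closed
complements, and the positive systems attached to them by \eqref{eq:Pi} are the
$P_i\cap E$. By induction, $\xi=0$.
\end{proof}

\section{Proof of Theorem~\ref{th:combi}}
\label{sec:combi}

If a set of roots spans $V$, then its intersection with an irreducible
component of $\Phi$ has the same span as that component. We may therefore
assume that $\Phi$ is irreducible. Since the complement of each $\Phi_k$ is
closed, we have, for all $i$ and $j$ (possibly equal),
\begin{equation}
\label{eq:rule}
(\Phi_i+\Phi_j)\cap\Phi\subset\Phi_i\cup\Phi_j.
\end{equation}

Number the sets so that the highest root belongs to $\Phi_1$. If
$\Phi_2\cup\Phi_3$ is empty, we are done. Otherwise, choose $\beta$ of maximal
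height in $\Phi_2\cup\Phi_3$. Exchanging $\Phi_2$ and $\Phi_3$ if necessary, we
assume that $\beta\in\Phi_2$. As $\beta$ is not the highest root, there is a
simple root $\delta$ such that $\beta+\delta$ is a root.

Let $H$ be the set of roots whose height is strictly greater than that of
$\beta$. By the choice of $\beta$, we have $H\subset\Phi_1$. We enlarge $H$ to
$$
S=\Phi\cap\bigl\{\tau-\varphi\;:\;\tau\in H,\ \varphi\in\Phi_2\cup\{0\}\bigr\}.
$$
The elements of $S$ have positive height, and $S$ contains
$\delta=(\beta+\delta)-\beta$.

\begin{lemma}
\label{lem:S}
The set $S$ has the following properties:
\begin{enumerate}
\item $S\cap\Phi_3=\emptyset$;
\item $(S+\Phi_3)\cap\Phi\subset S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varepsilon=\tau-\varphi$ be an element of $S$, with $\tau\in H$ and
$\varphi\in\Phi_2\cup\{0\}$. If $\varepsilon$ were in $\Phi_3$, then
$\tau=\varepsilon+\varphi$ would be in $\Phi_2\cup\Phi_3$ by \eqref{eq:rule}.
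This contradicts $H\subset\Phi_1$ and proves (i).

Now let $\gamma\in\Phi_3$ be such that $\varepsilon+\gamma$ is a root. If
$\tau+\gamma$ is a root, then it lies in $H$, and
$\varepsilon+\gamma=(\tau+\gamma)-\varphi$ lies in $S$.

Suppose that $\tau+\gamma$ is not a root. Then $\varphi\neq0$ and
$[\fg_\gamma,\fg_\tau]=0$. Recall that $[\fg_\mu,\fg_\nu]=\fg_{\mu+\nu}$
whenever $\mu$, $\nu$ and $\mu+\nu$ are roots \cite[Section~8.4]{Hum}. With the
Jacobi identity, this gives
$$
0\neq\fg_{\varepsilon+\gamma}
=[\fg_\gamma,[\fg_\tau,\fg_{-\varphi}]]
=[\fg_\tau,[\fg_\gamma,\fg_{-\varphi}]].
$$
Moreover $\varphi\neq\gamma$, because $\Phi_2$ and $\Phi_3$ are disjoint. Hence
$\psi=\varphi-\gamma$ is a root. (This familiar use of the Jacobi identity is
called the two-out-of-three rule in \cite{DGOPW}.) We have
$\varepsilon+\gamma=\tau-\psi$. If $\psi$ is negative, this root is higher than
$\tau$, so it lies in $H\subset S$. If $\psi$ is positive, then
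\eqref{eq:rule}, applied to $\psi+\gamma=\varphi\in\Phi_2$, forces
$\psi\in\Phi_2$, and again $\tau-\psi\in S$.
\end{proof}

We now show that $\Phi_3$ does not span $V$. Write
$\Phi_3=\{\gamma_1,\dots,\gamma_l\}$ as in \eqref{eq:word}. By \eqref{eq:span},
it suffices to prove that $\delta$ is not one of $\alpha_1,\dots,\alpha_l$.
Suppose that it is, and let $k$ be the smallest index with $\alpha_k=\delta$.
Put
$$
\delta_j=s_1\cdots s_j\delta\qquad(0\leq j<k).
$$
We claim that every $\delta_j$ belongs to $S$. This holds for
$\delta_0=\delta$. Let $1\leq j<k$ and assume that $\delta_{j-1}\in S$. The
simple roots $\alpha_j$ and $\delta$ are distinct, so
$s_j\delta=\delta+n\alpha_j$ for an integer $n\geq0$. Root strings being
unbroken, $\delta,\delta+\alpha_j,\dots,\delta+n\alpha_j$ are roots. Their
images under $s_1\cdots s_{j-1}$ are the roots
$$
\delta_{j-1},\quad\delta_{j-1}+\gamma_j,\quad\dots,\quad
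\delta_{j-1}+n\gamma_j=\delta_j.
$$
Since $\gamma_j\in\Phi_3$, applying Lemma~\ref{lem:S}(ii) $n$ times gives
$\delta_j\in S$, as claimed.

In particular, $S$ contains
$\delta_{k-1}=s_1\cdots s_{k-1}\alpha_k=\gamma_k$, which belongs to $\Phi_3$.
This contradicts Lemma~\ref{lem:S}(i). Theorem~\ref{th:combi} is proved, and
with it Theorem~\ref{th:main}.\qed

\end{document}
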